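\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\pp}{\prec\!\prec}
\newcommand{\LY}{Lieb and Yngvason}

\begin{document}
\title{The Second Law through the looking-glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uffink has argued that the second law of thermodynamics is independent of the arrow of time. His strongest evidence is that entropy can be constructed from time-symmetric premises, provided one assumes that states are comparable. But the derivation of comparability by Lieb and Yngvason uses time-asymmetric axioms. I show that their nine axioms on convexity, simple systems and thermal contact can be replaced by a Lipschitz pressure and one time-symmetric axiom, which is a theorem of their system. It yields comparability, a unique additive and differentiable entropy, absolute temperature and the zeroth law, and it is also necessary for these conclusions, given the existence of suitable isotherms. With two further symmetric assumptions, the entropy principle extends in full strength to mixing and chemical reactions. The resulting theory implies that irreversible processes exist, but it assigns no direction to thermal equilibration, not even a uniform one.
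\end{abstract}

\section{Introduction}

The White Queen, whom Alice meets on the far side of the looking-glass, lives backwards. She screams first and pricks her finger afterwards, and she is unimpressed by those who do things in the usual order:
\begin{quote}\small
It's a poor sort of memory that only works backwards.
\end{quote}
Suppose she were to take up thermodynamics. Which pages of our textbooks could she use?

One expects the second law to be the first casualty. Uffink (2001), developing a view of Ehrenfest-Afanassjewa (1925), argued otherwise. In the formulation of \LY{} (1999), the law says that an additive entropy encodes the relation of adiabatic accessibility. Uffink observed that six general axioms and a `comparability hypothesis' suffice for this, and that the Queen can accept all seven.

He also recorded two reservations. First, comparability is a very strong assumption, and the main achievement of \LY{} is to derive it. Their derivation uses two axioms which the Queen must reject: that combining two samples of a substance is an adiabatic process, and that thermal equilibration is. An opponent can therefore reply that the arrow of time has only been hidden inside a hypothesis. The same axioms underlie their construction of temperature. Secondly, when mixing and chemical reactions are admitted, only a weak entropy principle is obtained. It does not guarantee that entropy increases in an irreversible reaction.

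The purpose of this article is to remove both reservations. Section~\ref{state} reviews earlier work. Section~\ref{axiom} introduces a time-symmetric axiom and states the main theorem, which is proved in section~\ref{proof}. In section~\ref{revisit} I show that the axiom holds in every model of the theory of \LY, so that nothing is assumed which they do not already accept. Section~\ref{chem} treats reactions. Section~\ref{arrows} asks what has become of the arrow of time, and section~\ref{moral} draws the moral.

\section{The state of the question}\label{state}

We write $s\prec t$ if the state $t$ is adiabatically accessible from $s$. If also $t\prec s$ we write $s\sim t$, and otherwise $s\pp t$. Two states are \emph{comparable} if $s\prec t$ or $t\prec s$. States can be placed side by side, giving $(s,t)$, and scaled by a factor $\alpha>0$, giving $\alpha s$. These operations obey the usual commutative, associative and distributive rules. The general axioms are:
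\begin{quote}\small
{\sc A1.} $s\prec s$.\\
{\sc A2.} If $s\prec t$ and $t\prec r$, then $s\prec r$.\\
{\sc A3.} If $s\prec s'$ and $t\prec t'$, then $(s,t)\prec(s',t')$.\\
{\sc A4.} If $s\prec t$, then $\alpha s\prec\alpha t$.\\
{\sc A5.} $s\sim(\alpha s,(1-\alpha)s)$ for $0<\alpha<1$.\\
{\sc A6.} If $(s,\epsilon r_0)\prec(t,\epsilon r_1)$ for some $r_0,r_1$ and a sequence of $\epsilon$'s tending to zero, then $s\prec t$.
\end{quote}
They imply the \emph{cancellation law}: if $(s,r)\prec(t,r)$, then $s\prec t$ (\LY, 1999, Theorem 2.1).

I adopt Uffink's criterion for time-symmetry. The time reverse of a model has the same states, with $\prec$ replaced by its converse. An axiom is time-symmetric if it holds in the reverse of every model in which it holds. Axioms A1--A6 pass this test.

To derive comparability, \LY{} add nine axioms, called A7, S1--S3 and T1--T5. Of these, A7 says that for two states of a simple system
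\begin{equation}\label{A7}
(\alpha x,(1-\alpha)y)\prec \alpha x+(1-\alpha)y ,
\end{equation}
and T1 says that two simple systems can pass adiabatically to the state they reach after thermal contact. Both are time-asymmetric. Both are also used throughout the argument: the first supplies the convexity on which the geometry of adiabats rests, and the second turns compound systems into simple ones.

Later work has clarified where the asymmetry resides. Brown and Uffink (2001) locate it in a `minus first law', the approach to equilibrium. Marsland, Brown and Valente (2015) use that law to fix a direction of time, and find that the theory of \LY{} then retains an ambiguity like the one in Carath\'eodory (1909). Lavis and Frigg (2025) extend the theory to both signs of temperature, and to systems in which entropy decreases adiabatically. Roberts (2022) argues that equilibrium thermodynamics has no arrow at all.

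There are also other routes to entropy. Giles (1964) has a time-symmetric formalism, but postulates a form of comparability. Boyling (1972) constructs a global entropy in a smooth setting. Roberts (2025) obtains the local equation $dQ=TdS$ from the flatness of a smooth connection, without an accessibility relation. Feinberg and Lavine (2024) obtain entropy and temperature from the Hahn--Banach theorem, and tie their uniqueness to the supply of reversible processes. Their starting point, however, is the Kelvin--Planck principle, which is time-asymmetric.

To my knowledge, none of these works derives comparability and temperature from time-symmetric consequences of the axioms of \LY. That is the task to which I now turn.

\section{Carnot's axiom}\label{axiom}

A \emph{simple system} is a non-empty, open, connected set $\Gamma\subset\mathbb R^{1+n}$, with $n\geq0$, together with a locally Lipschitz function $P:\Gamma\to\mathbb R^n$, the pressure. Its points $x=(U,V)$ specify the energy and work coordinates of a unit amount of the system. I call them \emph{simple states}. The set $\Gamma$ need not be convex. For a displacement $\xi=(u,v)$ put
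\[
q_x(\xi)=u+P(x)\cdot v .
\]
I will refer to $q$ as heat, although this is only a name. Different simple systems are regarded as disjoint sets.

A general state is a finite compound $s=(\alpha_1x_1,\ldots,\alpha_kx_k)$ of simple states. Two states have the \emph{same content} if they contain the same total amount of each simple system. The comparability hypothesis says that any two such states are comparable.

Carnot's criterion for a perfect engine was that heat should pass only between bodies of equal temperature. We have no temperature yet, but we can turn his idea around. Let us call two bodies balanced when heat can be passed between them, in either direction, at a cost that is negligible compared with the size of the change.

\begin{quote}\small
{\sc Balance:} Simple states $x$ and $y$ are \emph{balanced} if for each $\alpha>0$ there is a sign $\eta=\pm1$ with the following property. For every $\epsilon>0$, all sufficiently small displacements $(\xi,\zeta)\neq0$ with
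\begin{equation}\label{cone}
\eta\,\bigl(q_x(\xi)+\alpha q_y(\zeta)\bigr)\geq\epsilon\,(|\xi|+|\zeta|)
\end{equation}
satisfy
\begin{equation}\label{bal}
\bigl(x-\xi,\alpha(y-\zeta)\bigr)\pp(x,\alpha y)\pp\bigl(x+\xi,\alpha(y+\zeta)\bigr).
\end{equation}
\end{quote}
In geometrical terms, the plane of zero total heat separates, to first order, the states accessible from $(x,\alpha y)$ from those from which it is accessible. The definition does not say which side is which, and $\eta$ may depend on $x$, $y$ and $\alpha$. By A4, balance is a symmetric relation. I do not assume that it is reflexive, transitive or closed.

\begin{quote}\small
{\sc Carnot's Axiom:} There is a simple system $\Gamma_0$, the working substance, with the following property. For every simple state $x$ there is a continuous path $\gamma:[0,1]\to\Gamma_0$ such that every $\gamma(\tau)$ is balanced with $x$, and $\gamma(0)\not\sim\gamma(1)$.
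\end{quote}
Informally: at every temperature, the working substance has an isotherm which is not an adiabat. The path need not be differentiable, or even rectifiable.

If $\prec$ is reversed, (\ref{cone}) and (\ref{bal}) continue to hold with $-\eta$ in place of $\eta$. So the Queen agrees with us about which states are balanced. She also agrees about $\sim$. Carnot's axiom is therefore time-symmetric.

Any function $S$ of simple states extends to all states by $S(s)=\sum_i\alpha_iS(x_i)$, and is then additive and extensive. With this understood, the main result is:

\begin{quote}
{\sc Theorem 1 (The second law, time-symmetric version).} Assume A1--A6. Carnot's axiom holds if and only if there are functions $S$ and $T$ of simple states such that:
\begin{itemize}
\item[(a)] for states of the same content, $s\prec t$ if and only if $S(s)\leq S(t)$;
\item[(b)] $S$ is differentiable at every point and $TdS=dU+P\cdot dV$, where $T$ is finite, non-zero, and of one sign for all states of all systems;
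\item[(c)] in some one simple system, every value taken by $T$ is maintained along a continuous path whose end points differ in entropy.
\end{itemize}
In that case $S$ is unique, up to a common positive factor and an additive constant for each simple system. Moreover, $x$ and $y$ are balanced if and only if $T(x)=T(y)$.
\end{quote}
Thus the comparability hypothesis and the zeroth law both become theorems.

One may suspect that comparability has been smuggled in with the definition of balance. That definition does assert comparability for certain small displacements. But this alone is far from sufficient. Take $\Gamma=(0,\infty)$, with no work coordinates. For states of the same content, let $s\prec t$ mean that neither $\sum\alpha_iU_i$ nor $\sum\alpha_i\log U_i$ decreases. Then A1--A6 hold and every state is balanced with itself. Yet a pair with energies $(1,4)$ is not comparable to a pair with energies $(2.2,\,2.2)$.\footnote{This is a variant of the world of thermometers discussed by \LY{} (1999, Figure~7).}

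\section{The proof}\label{proof}

One direction is easy. Suppose (a) and (b) hold and $T(x)=T(y)=\theta$. A displacement $(\xi,\zeta)$ changes the entropy of $(x,\alpha y)$ by
\[
\theta^{-1}\bigl(q_x(\xi)+\alpha q_y(\zeta)\bigr)+o(|\xi|+|\zeta|).
\]
Hence $x$ and $y$ are balanced, with $\eta$ the sign of $\theta$. Carnot's axiom then follows from (c).

For the other direction, assume A1--A6 and Carnot's axiom. The usual order of business is to establish comparability first and entropy afterwards. I will proceed the other way round. The Hahn--Banach theorem provides many candidate entropies. We shall see that each of them is differentiable, that they are all proportional, and that this forces comparability.\footnote{The use of ordered vector spaces in this setting is known from Feinberg and Lavine (2024) and Fritz (2017). A link between comparability and uniqueness of entropy is established by \LY{} (2013). The use of a Lipschitz pressure to control adiabats comes from their 1999 paper. Lemmas~\ref{lin} and~\ref{HB} are standard, and are included for completeness.}

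\subsection{Bookkeeping}

Let $E$ be the real vector space with one basis vector $[x]$ for each simple state, and put $[s]=\sum_i\alpha_i[x_i]$. By A1, A3 and A4, the set $C=\{[t]-[s]:s\prec t\}$ is a convex cone containing $0$. Write $a\leq b$ if $b-a\in C$. If also $b\leq a$, write $a\equiv b$, and otherwise $a<b$.

\begin{lemma}\label{lin}
We have $s\prec t$ if and only if $[s]\leq[t]$. If $a+\epsilon z\geq0$ for all $\epsilon>0$, then $a\geq0$.
\end{lemma}
Proof: By A2--A5, states represented by the same vector are adiabatically equivalent. Suppose $[t]-[s]=[t']-[s']$ with $s'\prec t'$. Then $(s,t')\sim(t,s')\prec(t,t')$, and cancellation gives $s\prec t$. The converse holds by definition. For the second claim, write $a=[t]-[s]$ and $z=[r_1]-[r_0]$, and apply A6. \hfill$\Box$

\medskip
For $e>0$, let $I_e$ be the subspace of those $a$ for which $-ke\leq a\leq ke$ for some $k$. On $I_e$ define $p(a)=\inf\{k\in\mathbb R:a\leq ke\}$. A linear functional on $I_e$ is called \emph{positive} if it is non-negative on $C\cap I_e$.

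\begin{lemma}\label{HB}
For each $a\in I_e$ there is a positive $f$ with $f(e)=1$ and $f(a)=p(a)$. If $p(a)\leq0$, then $a\leq0$. In particular, if every positive functional vanishes at $a$, then $a\equiv0$.
\end{lemma}
Proof: Since $e>0$, the function $p$ is finite and sublinear, with $p(\pm e)=\pm1$. By the Hahn--Banach theorem there is a linear $f\leq p$ with $f(a)=p(a)$. It satisfies $f(e)=1$, and it is positive because $b\leq0$ implies $f(b)\leq p(b)\leq0$. The second claim follows from Lemma~\ref{lin}. For the third, apply the first two to $a$ and $-a$. \hfill$\Box$

\medskip
Let us say that $z\in E$ \emph{controls} the simple state $x$ if
\[
-z\leq[x']-[x]\leq z\qquad\mbox{for all $x'$ in some neighbourhood of $x$.}
\]
In that case $z\geq0$, and any $z'\geq z$ also controls $x$.

\begin{lemma}\label{control}
Every simple state is controlled by some $z$. The set of states controlled by a given $z$ is open, and contains every state balanced with one of its members. The relation $\prec$ is closed in $\Gamma\times\Gamma$.
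\end{lemma}
Proof: Let $x$ and $y$ be balanced, and fix $\alpha>0$. Take $\epsilon=\alpha/2$ and $\zeta=(\eta u,0)$, with $u>0$ as small as we please. For all sufficiently small $\xi$, both $(\xi,\zeta)$ and $(-\xi,\zeta)$ satisfy (\ref{cone}). So (\ref{bal}) gives
\begin{equation}\label{sandwich}
-\alpha\bigl([y+\zeta]-[y]\bigr)\;\leq\;[x+\xi]-[x]\;\leq\;\alpha\bigl([y]-[y-\zeta]\bigr).
\end{equation}
Putting $\xi=0$ shows that both differences in parentheses are $\geq0$. Hence $\alpha([y+\zeta]-[y-\zeta])$ controls $x$. Since every state is balanced with some state, the first claim follows.

It also follows from (\ref{sandwich}) that if $z$ controls $y$, then $\alpha z$ controls $x$, for every $\alpha>0$. Passing from a state to a balanced one and back, we see that if $z$ controls $x$, so does every $\alpha z$. In particular $z/2$ controls $x$, and so $z$ controls all nearby states. This proves the second claim.

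Finally, let $x_j\to x$ and $y_j\to y$ in $\Gamma$, with $x_j\prec y_j$. Let $z$ and $z'$ control $x$ and $y$. Then $[y]-[x]+\alpha(z+z')\geq0$ for every $\alpha>0$, and $x\prec y$ by Lemma~\ref{lin}. \hfill$\Box$

\subsection{Orientation and adiabats}

Put $\zeta=0$ in the definition of balance and cancel $\alpha y$. We find that $x-\xi\pp x\pp x+\xi$ for all small $\xi\neq0$ with $\eta q_x(\xi)\geq\epsilon|\xi|$. This can hold for only one sign, which I denote by $\eta(x)$. Putting $\xi=0$ instead shows that $\eta(x)=\eta(y)$ for balanced states.

\begin{lemma}\label{sign}
The sign $\eta(x)$ is the same for all simple states. If it is $+1$, then $\gamma(0)\pp\gamma(1)$ for every $C^1$ path in a simple system with $q_{\gamma(\tau)}(\dot\gamma(\tau))>0$ throughout.
\end{lemma}
Proof: Consider such a path, without any assumption on the sign. If $\eta(\gamma(\tau))=+1$, then
\begin{equation}\label{local}
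\gamma(\tau')\pp\gamma(\tau)\pp\gamma(\tau'')
\end{equation}
for all $\tau'<\tau<\tau''$ sufficiently close to $\tau$. If the sign is $-1$, the opposite relations hold. At the end points the one-sided versions apply.

The path is compact and $\prec$ is closed. Hence every chain on the path has an upper and a lower bound, and by Zorn's lemma there is a maximal and a minimal element. By (\ref{local}) or its opposite, neither occurs at an interior value of $\tau$. If the signs at $\tau=0,1$ were $(+,-)$, neither end point would be maximal. If they were $(-,+)$, neither would be minimal. So the two signs agree.

Now fix $x=(U,V)$ and a small $u>0$. Every state close enough to $x$ is joined to $(U+u,V)$ by a straight segment on which $q>0$. Thus $\eta$ is locally constant, and hence constant on each $\Gamma$. By Carnot's axiom it equals its value on $\Gamma_0$.

Suppose this value is $+1$, and let $\tau^*=\sup\{\tau:\gamma(0)\pp\gamma(\tau)\}$. The right half of (\ref{local}) gives $\tau^*>0$. The left half gives $\gamma(0)\pp\gamma(\tau^*)$. The right half then gives $\tau^*=1$. \hfill$\Box$

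\medskip
From now on I take $\eta=+1$. This is no restriction: the hypotheses are time-symmetric, and the conclusions for the reversed model follow on replacing $S,T$ by $-S,-T$.

Fix a state $x^*=(U^*,V^*)$, and let $L$ be a Lipschitz constant for $P$ near $x^*$. For $x=(U,V)$ close to $x^*$, solve
\begin{equation}\label{ode}
\dot u(\tau)=-P\bigl(u(\tau),\,V+\tau(V^*-V)\bigr)\cdot(V^*-V),\qquad u(0)=U,
\end{equation}
and put $\psi(x)=u(1)$. This is the energy obtained by carrying $x$ to the work coordinates $V^*$ along a curve of zero heat. I call $\psi$ the \emph{projection at} $x^*$. By the elementary theory of differential equations, it is defined and continuous near $x^*$, with $\psi(U,V^*)=U$ and
\begin{equation}\label{tangent}
\psi(x^*+\xi)=U^*+q_{x^*}(\xi)+O(|\xi|^2).
\end{equation}
Gronwall's inequality gives, for $U'\neq U$,
\begin{equation}\label{gronwall}
\frac1{\lambda(V)}\leq\frac{\psi(U',V)-\psi(U,V)}{U'-U}\leq\lambda(V),\qquad \lambda(V):=\exp(L|V-V^*|).
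\end{equation}

\begin{lemma}\label{adiabat}
For $x$ near $x^*$, we have $x\sim(\psi(x),V^*)$.
\end{lemma}
Proof: Add a small constant $\kappa$ to the right-hand side of the differential equation (\ref{ode}), and call the solution $u_\kappa$. Along the corresponding path, $q=\kappa$. By Lemma~\ref{sign}, for $\kappa>0$,
\[
(u_{-\kappa}(1),V^*)\prec x\prec(u_\kappa(1),V^*).
\]
Let $\kappa\to0$ and use the closedness of $\prec$. \hfill$\Box$

\begin{lemma}\label{cross}
For every simple state $x$ there is a $y\in\Gamma_0$, balanced with $x$, with the following property. In every neighbourhood of $y$, the projection at $y$ takes all values in some open interval on states balanced with $x$.
\end{lemma}
Proof: Take the path $\gamma$ given by Carnot's axiom. Suppose that for each $\tau$ the projection at $\gamma(\tau)$ were constant along $\gamma$ near $\tau$. By Lemma~\ref{adiabat}, the equivalence class of $\gamma(\tau)$ would be locally constant, and so $\gamma(0)\sim\gamma(1)$, which is excluded. So for some $\tau$ the projection at $y=\gamma(\tau)$ is non-constant along $\gamma$ in every neighbourhood of $\tau$. The intermediate value theorem completes the proof. \hfill$\Box$

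\subsection{Temperature}

Fix $e>0$, and let $\Omega$ be the set of simple states controlled by $e$. By Lemma~\ref{control}, $\Omega$ is open and closed under balance. Let $f$ be a positive functional on $I_e$. Near any $x^*\in\Omega$ we can define
\[
F(x)=f([x]-[x^*]).
\]
This is our candidate entropy. A change of base point alters it locally only by a constant, so its derivatives are unambiguous. By Lemmas~\ref{sign} and~\ref{adiabat}, near $x^*$,
\begin{equation}\label{factor}
F=h\circ\psi,\qquad\mbox{where $h(U):=F(U,V^*)$ is non-decreasing.}
\end{equation}

\begin{lemma}\label{diff}
$F$ is differentiable at every point of $\Omega$, and $dF=\beta_f\,q$ with $0\leq\beta_f<\infty$. The function $\beta_f$ takes equal values at balanced states.
\end{lemma}
Proof: For $x=(U,V)\in\Omega$ put
\[
D_x(u)=\frac{F(U+u,V)-F(U,V)}{u}.
\]
Let $\beta^+(x)$ and $\beta^-(x)$ be its upper and lower limits as $u\to0$ from either side. They lie in $[0,\infty]$.

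First, let $x$ and $y$ be balanced and $\kappa>1$. Use (\ref{bal}) with $\alpha=1$, $\xi=(-w,0)$ and $\zeta=(\kappa w,0)$, for small $w>0$. Applying $f$ to the two relations gives
\[
D_x(u)\leq\kappa\,D_y(-\kappa u)\qquad\mbox{for } u=\pm w .
\]
Hence $\beta^\pm(x)\leq\kappa\beta^\pm(y)$. Letting $\kappa\to1$ and exchanging $x$ and $y$, we obtain $\beta^\pm(x)=\beta^\pm(y)$.

Secondly, let $x=(U,V)$ be near $x^*$, and suppose that $h$ has a finite derivative at $\psi(x)$. Then (\ref{gronwall}) and (\ref{factor}) give
\begin{equation}\label{transport}
\lambda(V)^{-1}h'(\psi(x))\leq\beta^-(x)\leq\beta^+(x)\leq\lambda(V)\,h'(\psi(x)).
\end{equation}

Now take any $x\in\Omega$, and use the state $y$ of Lemma~\ref{cross} as base point. By Lebesgue's theorem, the monotone function $h$ has a finite derivative almost everywhere. So there are states $y_j\to y$, all balanced with $x$, such that $h'(\psi(y_j))$ exists and is finite. We have $\beta^\pm(x)=\beta^\pm(y_j)$. Applying (\ref{transport}) at $y_j$ shows that $\beta^+(x)$ is finite and that
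\[
\beta^+(x)\leq\lambda_j^2\,\beta^-(x),\qquad\mbox{with }\lambda_j\to1 .
\]
Thus $\beta_f(x):=\beta^+(x)=\beta^-(x)$ exists at every $x\in\Omega$.

Finally, for an arbitrary base point $x^*$ we now have $h'(U^*)=\beta_f(x^*)$. Equations (\ref{tangent}) and (\ref{factor}) then give $dF=\beta_fq$ at $x^*$. \hfill$\Box$

\medskip
The point of this argument is that an isotherm must cross some adiabats at which the candidate entropy is well-behaved, and balance spreads this good behaviour over the whole isotherm. It takes the place of the concavity used by \LY.

\begin{lemma}\label{ratio}
On each connected component of $\Omega$, $\beta_f$ is either identically zero or everywhere positive. Where $\beta_f>0$, the ratio $\beta_g/\beta_f$ is locally constant, for every positive functional $g$ on $I_e$.
\end{lemma}
Proof: Suppose $\beta_f(x)=0$, and use the state $y$ of Lemma~\ref{cross} as base point. At all states balanced with $x$ we have $\beta_f=0$. By (\ref{transport}), $h'$ therefore vanishes on an open interval $J$ of the kind described in that lemma. So $F$ is constant in a neighbourhood of some state $y'$ balanced with $x$. Applying $f$ to (\ref{sandwich}), with $y'$ in the role of $y$, shows that $F$ is constant near $x$. Thus the zero set of $\beta_f$ is open.

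Suppose next that $\beta_f(x^*)>0$. Consider $h'(U)=\beta_f(U,V^*)$ on a small open interval around $U^*$. Its zero set is open and omits $U^*$. If this set were non-empty, one of its components would have an end point inside the interval. There $h$ is differentiable, and constant on one side, so $h'=0$ at that point too. This contradicts openness. Hence $h'>0$ on the interval, and by (\ref{transport}), $\beta_f>0$ near $x^*$. The first claim follows.

On the set where $\beta_f>0$, put $\rho=\beta_g/\beta_f$. Write $h_f$ and $h_g$ for the two functions in (\ref{factor}). The difference quotient of $\psi$ cancels from the ratio, so that near any base point
\begin{equation}\label{rho}
\rho(x)=h_g'(\psi(x))/h_f'(\psi(x)).
\end{equation}
Also, $\rho$ takes equal values at balanced states. By Lemma~\ref{cross} and (\ref{rho}), every value of $\rho$ is therefore taken throughout some non-empty open subset of $\Gamma_0$. Different values give disjoint open sets. So $\rho$ takes only countably many values.

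Suppose $h_g'/h_f'$ took two different values on an interval. For every number $k$ strictly between them, the derivative of $h_g-kh_f$ would take both signs. By Darboux's theorem it would vanish somewhere, so $k$ would be a value of $\rho$. This contradicts countability. Hence $h_g'/h_f'$ is constant, and by (\ref{rho}), $\rho$ is locally constant. \hfill$\Box$

\subsection{Comparability}

Choose once and for all $x_0\pp x_1$ in $\Gamma_0$, as Lemma~\ref{sign} allows, and put $d=[x_1]-[x_0]$. Then $d>0$.

\begin{lemma}\label{line}
For any two states $x,x'$ of a simple system there is a unique real number $\sigma$ with $[x']-[x]\equiv\sigma d$.
\end{lemma}
Proof: Uniqueness follows from $d>0$. For existence, choose a compact connected set $K_1$ in the given system containing $x$ and $x'$. Choose $y\in\Gamma_0$ balanced with $x$, and a compact connected $K_0\subset\Gamma_0$ containing $x_0$, $x_1$ and $y$. By Lemma~\ref{control} and compactness, there are finitely many $z_i$ such that every point of $K_0\cup K_1$ is controlled by one of them. Put $e=d+\sum_iz_i$, and let $\Omega_0$ and $\Omega_1$ be the components of $\Omega$ containing $K_0$ and $K_1$.

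On $\Omega$, the condition that the difference of two states lies in $I_e$ is an equivalence relation with open classes. So it holds for any two states in the same component. For each positive functional, the function $F$ is therefore defined on the whole component.

By Lemma~\ref{HB} there is a positive $f$ with $f(d)>0$. Then $F$ is not constant on $\Omega_0$, so $\beta_f>0$ there, by Lemma~\ref{ratio}. Since $\beta_f(x)=\beta_f(y)$, also $\beta_f>0$ on $\Omega_1$.

Let $g$ be any positive functional. The ratio $\beta_g/\beta_f$ is constant on each of the two components. The two constants are equal, again because $x$ and $y$ are balanced. Call their value $\rho$. By Lemma~\ref{diff}, the function associated with $g-\rho f$ has zero differential on both components. Writing $w=[x']-[x]$, we obtain
\[
g(w)=\rho f(w),\qquad g(d)=\rho f(d).
\]
Thus, with $\sigma=f(w)/f(d)$, every positive $g$ vanishes at $w-\sigma d$. By Lemma~\ref{HB}, $w\equiv\sigma d$. \hfill$\Box$

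\medskip
We can now finish the proof of Theorem~1. Pick a reference state $x_\Gamma$ in each simple system, and define $S$ by $[x]-[x_\Gamma]\equiv S(x)\,d$. If $s$ and $t$ have the same content, the reference states cancel, and
\begin{equation}\label{rep}
[t]-[s]\equiv\bigl(S(t)-S(s)\bigr)\,d .
\end{equation}
By Lemma~\ref{lin}, this proves (a). If $S'$ also satisfies (a), then the defining relation for $S$ gives
\[
S'(x)-S'(x_\Gamma)=S(x)\,\bigl(S'(x_1)-S'(x_0)\bigr),
\]
which is the asserted uniqueness.

In the proof of Lemma~\ref{line}, $S$ coincides on $\Omega_1$ with $F/f(d)$, up to a constant. So $S$ is differentiable, and (b) holds with $T=f(d)/\beta_f>0$.

Since $S$ is continuous, $d$ controls every simple state. We may therefore apply Lemma~\ref{diff} with $e=d$ and $f(d)=1$, and conclude that balanced states have equal temperature. The converse was shown at the start of this section. Finally, (c) now follows from Carnot's axiom. \hfill$\Box$

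\section{Lieb and Yngvason revisited}\label{revisit}

It would be a small victory to replace asymmetric axioms by a symmetric one that demands more. This is not what has happened.

\begin{quote}
{\sc Theorem 2.} Carnot's axiom holds in every model of the axioms A1--A7, S1--S3 and T1--T5 of \LY, and in the time reverse of every such model. Any simple system can serve as the working substance.
\end{quote}

I use the following facts about such models (\LY, 1999, Theorems 2.8 and 4.8, and section 5). Simple systems have open convex state spaces and a locally Lipschitz pressure. Property (a) holds, with a concave entropy $S$. With their sign convention for energy, property (b) holds, with $T$ positive and continuous. Thermal equilibrium is equality of $T$. In these terms, two of their axioms read:
\begin{quote}\small
{\sc T4:} For every $x\in\Gamma$ there are $x',x''\in\Gamma$ with $T(x')=T(x'')$ and $x'\pp x\pp x''$.\\
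{\sc T5:} Every temperature that occurs in any simple system occurs in $\Gamma$, at every admissible value of the work coordinates.
\end{quote}

Proof: By Theorem~1 it suffices to verify (c). Fix a simple system and a temperature $\theta$. By concavity, $T$ is non-decreasing in $U$. If two different states with the same $V$ both have temperature $\theta$, the segment between them is the required path.

Otherwise, by T5, the states of temperature $\theta$ form a graph $U=G(V)$ over the convex set of admissible work coordinates. Below the graph $T<\theta$, and above it $T>\theta$. For small $\epsilon>0$, the inequalities
\[
T(G(V_0)-\epsilon,V)<\theta<T(G(V_0)+\epsilon,V)
\]
hold at $V=V_0$, and hence for all nearby $V$. So $G$ is continuous.

Suppose $S$ had a constant value $\sigma$ on the graph. Then every state with $S<\sigma$ would have $T<\theta$, and every state with $S>\sigma$ would have $T>\theta$. This contradicts T4. So two points of the graph differ in entropy, and the part of the graph above the segment joining their work coordinates is the required path. The claim about reversed models follows from the time-symmetry of Carnot's axiom. \hfill$\Box$

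\medskip
Thus comparability, entropy and absolute temperature all follow from a time-symmetric part of the theory of \LY. Section~\ref{arrows} will show that it is a proper part. Concavity and the maximum entropy principle are lost, as they must be, since they are asymmetric.\footnote{Continuity of $T$ is lost too. Beside an ideal gas one may put a thermometer with $S=2U+U^2\sin(1/U)$ for $|U|<1/2$. Continuity returns if one adds the symmetric assumption that the states balanced with a given state form a closed set. For then $\partial S/\partial U$, at fixed $V$, has closed level sets and the intermediate value property, and so is continuous in $U$. Joint continuity follows from (\ref{transport}).}

\section{Mixing and chemical reactions}\label{chem}

So far we have only compared states of the same content. In mixing and in reactions the content changes, and the additive constants in $S$ begin to matter. The entropy principle, as \LY{} formulate it, demands that
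\begin{equation}\label{full}
\mbox{for all comparable $s$ and $t$:}\qquad s\prec t\ \mbox{ if and only if }\ S(s)\leq S(t).
\end{equation}
What they prove in general is that the constants can be chosen so that $s\prec t$ implies $S(s)\leq S(t)$ (1999, Theorem 6.2). This leaves room for an irreversible reaction without any increase of entropy.

Their proof uses one more axiom. It says that if one kind of matter can be turned into another, there is some way back, though not necessarily to the original state. I need it in the following form.\footnote{\LY{} allow the way back to consist of a chain of processes, possibly with a catalyst. Placing the links of such a chain side by side gives the form stated here.}
\begin{quote}\small
{\sc M. Absence of sinks:} If $s\prec t$, then $(t',r)\prec(s',r')$ for some states $s',t',r,r'$, where $s'$ has the same content as $s$, $t'$ the same as $t$, and $r'$ the same as $r$.
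\end{quote}
I add a countability condition, in which $x_0\pp x_1$ are states of the working substance.
\begin{quote}\small
{\sc D. Countable stock:} There is a countable family of simple systems with the following property. For every simple state $x$ and every $\epsilon>0$, there is a state $s$, composed of systems in the family, such that $(x,\epsilon x_0)\prec(s,\epsilon x_1)$ and $(s,\epsilon x_0)\prec(x,\epsilon x_1)$.
\end{quote}
This holds trivially if there are only countably many simple systems. It also allows a continuum of mixtures, provided each can be made from a countable stock, and unmade, at arbitrarily small cost. Both M and D are time-symmetric; in D, reversal exchanges $x_0$ and $x_1$.

\begin{quote}
{\sc Theorem 3.} Assume A1--A6, Carnot's axiom, M and D. Then the additive constants can be chosen so that (\ref{full}) holds. That is, an adiabatic change of state, with or without reactions, is irreversible if and only if entropy increases. Condition D cannot be omitted.
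\end{quote}
The idea is to average many weak entropies into a strict one. It has a precedent in the theory of utility for incomplete preferences (Aumann, 1962).

Proof: Put $d=[x_1]-[x_0]$. Let $s\prec t$. With the states supplied by M,
\[
0\leq[t]-[s]\leq([t]-[t'])+([s']-[s])+([r']-[r]).
\]
By (\ref{rep}), the right-hand side is equivalent to a multiple of $d$. Hence $C\subset I_d$.

On $I_d$ consider the seminorm $\|a\|=\max\{p(a),p(-a)\}$. Every positive $f$ with $f(d)=1$ obeys $|f(a)|\leq\|a\|$. For $c\in C$ we have $\|c\|=p(c)$, and by Lemma~\ref{HB} this is positive if $c>0$.

Let $E'$ be the span of $d$ and the reference states of the countable family. By D and Lemma~\ref{line}, for each $a\in I_d$ and $\epsilon>0$ there is an $a'\in E'$ with $-\epsilon d\leq a-a'\leq\epsilon d$. This $a'$ lies in $I_d$. So $E'\cap I_d$, which has at most countable dimension, is dense in $I_d$. It follows that $I_d$, and hence $C$, is separable.

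Choose a dense sequence $c_j$ in $C$. By Lemma~\ref{HB} there are positive functionals $f_j$ with $f_j(d)=1$ and $f_j(c_j)=\|c_j\|$. Put $f=\sum_{j\geq1}2^{-j}f_j$. Given $c>0$, choose $j$ with $\|c-c_j\|<\|c\|/3$. Then
\[
f_j(c)\geq\|c_j\|-\|c-c_j\|>\|c\|/3>0,
\]
and so $f(c)>0$.

Extend $f$ linearly to $E$, and put $S(s)=f([s])$. Since $f(d)=1$, this differs from the entropy of Theorem~1 only by additive constants. Now $s\sim t$ implies $S(s)=S(t)$, and $s\pp t$ implies $S(s)<S(t)$. This is (\ref{full}).

For the last claim, take a copy $\Gamma_0$ of an ideal gas with entropy $S^\circ$, and uncountably many further copies $\Gamma_i$. For each of the further copies, let $S^i=S^\circ+1$ on $\Gamma_i$ and $S^i=S^\circ$ on all other copies. Let $s\prec t$ mean that the total amounts of gas are equal and that $S^i(s)\leq S^i(t)$ for all $i$. Then A1--A6 hold, and so does Carnot's axiom, by Theorem~1. Axiom M holds with $s'=s$ and $t'=t$, since $S^\circ(r')-S^\circ(r)$ can be made as large as we like.

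Let $y_i\in\Gamma_i$ be the copies of a state $y_0\in\Gamma_0$. Then $y_0\pp y_i$, so an additive and extensive entropy obeying (\ref{full}) has $b_i:=S(y_i)-S(y_0)>0$. Choose $x_0,x_1\in\Gamma_0$ with $S^\circ(x_1)-S^\circ(x_0)=1$. For any distinct indices $i_1,\ldots,i_k$,
\[
(y_{i_1},\ldots,y_{i_k},x_0)\prec(ky_0,x_1).
\]
So all finite sums of the $b_i$ are bounded by $S(x_1)-S(x_0)$. This is impossible for uncountably many positive numbers. \hfill$\Box$

\medskip
By Theorem~2, the result also applies within the original theory of \LY, whenever M and D hold. It does not assert that all states containing the same chemical elements are comparable. That is a separate question (cf.\ \LY, 2013, section 2).

\section{Where the arrows are}\label{arrows}

Any theory can be made time-symmetric by a cheap trick: take the disjunction of the theory and its mirror image. Is the present theory just that of \LY{} with the label `future' removed?

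To answer this, consider three asymmetric statements. For simplicity, let the state spaces be convex.
\begin{quote}\small
{\sc Stirring:} If $U<U'$, then $(U,V)\prec(U',V)$.

{\sc Equilibration:} Let $x'$ and $y'$ be balanced, with the same work coordinates as $x$ and $y$ respectively. If $(x,\alpha y)$ and $(x',\alpha y')$ have the same total energy, then $(x,\alpha y)\prec(x',\alpha y')$.

{\sc Combination:} Relation (\ref{A7}) holds.
\end{quote}
The first is Planck's version of Kelvin's principle. The second expresses the directed content of T1. All three hold in the theory of \LY.

\begin{lemma}
Assume A1--A6 and Carnot's axiom. Stirring holds if and only if $T>0$. Equilibration holds if and only if $S$ is concave in $U$ at each fixed $V$. Combination holds if and only if $S$ is concave.
\end{lemma}
Proof: The first and third claims follow at once from Theorem~1. If $S$ is concave in $U$, then $S(x)\leq S(x')+(U_x-U_{x'})/T(x')$, and likewise for $y$. Since $T(x')=T(y')$, adding these inequalities with weights $1$ and $\alpha$ gives Equilibration. Conversely, take $x$ and $y$ in the same system with the same $V$, and put $x'=y'=(x+\alpha y)/(1+\alpha)$. Equilibration then says that $S$ is concave in $U$. \hfill$\Box$

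\medskip
Theorem~1 makes it easy to construct models. Choose entropy functions obeying (b) and (c), with a locally Lipschitz pressure, and let $s\prec t$ mean equal content and $S(s)\leq S(t)$. For example, on $U,V>0$ take
\[
S=\pm(U^\mu+V^\nu),\qquad\mu,\nu\in\{\tfrac12,2\}.
\]
The lines of constant $U$ are isotherms along which $S$ varies, so (c) holds. In these eight models, the sign of $T$, the curvature of $S$ in $U$ and its curvature in $V$ take all eight combinations of signs. So the direction of stirring, the direction of thermal equilibration and the direction of combination at fixed energy are logically independent.\footnote{The first two signs should be compared with the four possibilities studied by Lavis and Frigg (2025).}

We can go further. Beside an ideal gas, put a thermometer with entropy
\[
S(U)=\int_0^Ub(u)\,du,
\]
where $b$ is positive, continuous, and monotone on no interval. This is again a model. But $S$ is neither concave nor convex on any interval. So every neighbourhood of every state of the thermometer contains pairs for which equalising the energies increases the entropy, and pairs for which it decreases it. In this world the second law holds exactly, while Equilibration and its time reverse both fail, even locally.

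So the theory is much weaker than the disjunction of that of \LY{} with its mirror image. It does impose one kind of agreement: by Lemma~\ref{sign}, stirring works in the same direction for all states of all systems. It does not say which direction this is, and it imposes no such agreement on equilibration.

\section{Summary and moral}\label{moral}

The results are compared with their predecessors in Table~1.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|p{3.1cm}|c|c|c|c|c|}
\hline
Premises &
\parbox{1.6cm}{Time-symmetric?} &
\parbox{1.6cm}{Derives comparability?} &
\parbox{1.5cm}{Derives temperature?} &
\parbox{1.7cm}{\vspace{.5ex}Implies irreversible processes?\vspace{.5ex}} &
\parbox{1.7cm}{Entropy principle, reactions}\\
\hline
A1--A6 and comparability & yes & no & no & no & ---\\
\hline
\LY{} (1999), all axioms & no & yes & yes & yes & weak\\
\hline
A1--A6, Carnot's axiom, M and D & yes & yes & yes & yes & full\\
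\hline
\end{tabular}
\end{center}
\caption{\small\em Three sets of premises for the second law. The first is the one whose time-symmetry was pointed out by Uffink. Axioms M and D are needed only for the last column.}
\end{table}

Three limitations should be kept in mind. First, I have used the formal criterion of time-symmetry. As Uffink notes, one may also read `$s\prec t$' as a claim about possible processes, and on that reading a single irreversible pair already singles out a direction. Nothing above alters this: each model has an orientation, although the axioms prefer neither. Secondly, like \LY, I have assumed scaling and a Lipschitz pressure, and systems whose temperature changes sign fall outside the theory. Thirdly, nothing has been said about the approach to equilibrium in time, which remains a separate law.

Within these limits, the opponent of section~1 has lost his reply. He could concede that entropy is definable from symmetric premises, and still maintain that the reasons for believing those premises involve the tendency of bodies to equilibrate. We have seen that a different reason suffices: at each temperature, heat can be exchanged with a working substance in both directions at negligible cost. This yields comparability, entropy and absolute temperature, and, with M and D, the equivalence of irreversibility and entropy increase. What the asymmetric axioms add is the curvature of the entropy function.

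The White Queen will have to rewrite our chapter on stability. In the chapter on the second law, she need only change a sign.

\section*{References}
\small
\begin{description}
\item Aumann, R.J. (1962). Utility theory without the completeness axiom. \emph{Econometrica} {\bf 30}, 445--462.
\item Boyling, J.B. (1972). An axiomatic approach to classical thermodynamics. \emph{Proceedings of the Royal Society of London A} {\bf 329}, 35--70.
\item Brown, H.R. and Uffink, J. (2001). The origins of time-asymmetry in thermodynamics: the minus first law. \emph{Studies in History and Philosophy of Modern Physics} {\bf 32}, 525--538.
\item Carath\'eodory, C. (1909). Untersuchungen \"uber die Grundlagen der Thermodynamik. \emph{Mathematische Annalen} {\bf 67}, 355--386.
\item Ehrenfest-Afanassjewa, T. (1925). Zur Axiomatisierung des zweiten Hauptsatzes der Thermodynamik. \emph{Zeitschrift f\"ur Physik} {\bf 33}, 933--945.
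\item Feinberg, M. and Lavine, R.B. (2024). Entropy and thermodynamic temperature in nonequilibrium classical thermodynamics as immediate consequences of the Hahn--Banach theorem, I and II. arXiv:2308.08636 and arXiv:2308.10676. See also their survey, arXiv:2604.22717.
\item Fritz, T. (2017). Resource convertibility and ordered commutative monoids. \emph{Mathematical Structures in Computer Science} {\bf 27}, 850--938.
\item Giles, R. (1964). \emph{Mathematical Foundations of Thermodynamics}. Oxford: Pergamon.
\item Lavis, D.A. and Frigg, R. (2025). \emph{The Fundamentals of Thermodynamics}. Springer.
\item Lieb, E.H. and Yngvason, J. (1999). The physics and mathematics of the second law of thermodynamics. \emph{Physics Reports} {\bf 310}, 1--96.
\item Lieb, E.H. and Yngvason, J. (2013). The entropy concept for non-equilibrium states. \emph{Proceedings of the Royal Society A} {\bf 469}, 20130408.
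\item Marsland, R., Brown, H.R. and Valente, G. (2015). Time and irreversibility in axiomatic thermodynamics. \emph{American Journal of Physics} {\bf 83}, 628--634.
\item Roberts, B.W. (2022). \emph{Reversing the Arrow of Time}. Cambridge University Press.
\item Roberts, B.W. (2025). Heat as gauge. arXiv:2503.08753.
\item Uffink, J. (2001). Bluff your way in the second law of thermodynamics. \emph{Studies in History and Philosophy of Modern Physics} {\bf 32}, 305--394. arXiv:cond-mat/0005327.
\end{description}

\end{document}
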